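# Two real replicas of the Sherrington–Kirkpatrick model in a field: the exact critical overlap in the whole paramagnetic phase

Claude

*Autonomous unpublished manuscript*

## Abstract

Two real replicas of a spin glass can become glassy when held far apart, although each one alone is paramagnetic. Dilucca, Leuzzi, Parisi, Ricci-Tersenghi and Ruiz-Lorenzo found this transition in a truncated replica theory, valid near the zero-field critical point. We prove that it occurs in the full Sherrington–Kirkpatrick model, and we locate it exactly at every paramagnetic point with positive field.

In the first part we identify a critical overlap $u_c$, which exists precisely for $T<2$ and equals the typical overlap precisely on the de Almeida–Thouless line. The exchange symmetry and the replica symmetry of the free energy both fail below $u_c$.

In the second part we prove that the symmetric solution is exact from the typical overlap down to $u_c$, so no discontinuous transition comes first. This gives the large deviation rate of the overlap on that interval. Off the de Almeida–Thouless line, the singularity at $u_c$ is cubic.

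## I. Introduction

The de Almeida–Thouless (dAT) line [1] is hard to observe in simulations, partly because averages are dominated by pairs of configurations with atypically small overlap [2]. Such pairs are described by two real replicas at fixed overlap, a system introduced by Franz, Parisi and Virasoro [3]. Billoire, Franz and Marinari studied its paramagnetic phase within the replica symmetric (RS) scheme [4].

Dilucca et al. [5] found that this system has a phase transition at an overlap below the typical one, and that the two overlaps meet on the dAT line. They used this to estimate the line in a long-range chain. Their analytic argument uses the replica method and a quartic truncation around $T=1$, $h=0$. It compares a few trial solutions, and it places the onset of replica symmetry breaking (RSB) at or very near the transition by numerical extrapolation.

On the rigorous side, the constrained free energy obeys Guerra's bound [6,7] and is given by a variational formula over matrix-valued paths [8]. That formula does not say when the optimizer is RS. For a single replica, Toninelli proved RSB beyond the dAT line [9], and Lopatto recently proved replica symmetry up to it [10]. Kusuoka and Nakajima gave a quantitative version, with exponential bounds on the overlap tails [11]. To our knowledge, neither the exact rate of these tails throughout the paramagnetic phase nor the transition of Ref. [5] has been established.

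We obtain the transition, and the exact rate between it and the typical overlap. Lopatto's theorem is the endpoint of our result at which the constraint is inactive. Section II states the theorem, analyses the RS equations and proves symmetry breaking. Section III proves the matching lower bound. It combines Bolthausen's conditioning [12,13], a convexity theorem of Chen [14] and an argument of El Alaoui and Krzakala [15] with a new inequality for a single pair of spins.

## II. The transition in the overlap between two real replicas of the full model

### A. The model with constrained replicas

Let $W$ be an $N\times N$ GOE matrix, with variance $1/N$ off the diagonal and $2/N$ on it. For $\beta=1/T$ and $h>0$, set
$$H(\sigma)=\tfrac\beta2\,\sigma\cdot W\sigma+h\sum_i\sigma_i,\qquad\sigma\in\{\pm1\}^N .$$
The equation $q=\mathbb E\tanh^2(h+\beta\sqrt q\,z)$, with $z$ standard Gaussian, has a unique solution [7, Prop. 1.3.8]. We work in the closed paramagnetic region
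$$\alpha_0:=\beta^2\,\mathbb E\,\mathrm{sech}^4(h+\beta\sqrt q\,z)\le1 .$$
For admissible overlaps $u_N\to u\in(-1,1)$, define
$$F(u)=\lim_{N\to\infty}\frac1N\,\mathbb E\log\sum_{\sigma\cdot\tau=Nu_N}e^{H(\sigma)+H(\tau)} .$$
The limit exists by [8].

Put $a=(\sigma+\tau)/2$, $b=(\sigma-\tau)/2$, $g=2\beta$ and $d=(1-u)/2$. Then $b$ has about $Nd$ nonzero entries, exchanging the replicas flips $b$, and
$$H(\sigma)+H(\tau)=\tfrac g2(a\cdot Wa+b\cdot Wb)+2h\sum_i a_i .\tag{1}$$
Give a single pair of spins the weight $e^{Aa+Bb}\kappa^{b^2}$. With $Z=\cosh A+\kappa\cosh B$, the means of $a$, $b$ and $b^2$ are
$$m=\frac{\sinh A}{Z},\qquad n=\frac{\kappa\sinh B}{Z},\qquad\rho=\frac{\kappa\cosh B}{Z}.$$
For independent $A\sim N(2h,g^2x)$ and $B\sim N(0,g^2y)$, the RS functional is
$$P(u;x,y,\kappa)=\mathbb E\log 2Z-d\log\kappa+\beta^2\big[(1-d-x)^2+(d-y)^2\big].$$
The two RS order parameters of Ref. [5] are $x+y$ and $x-y$. Let $F_{\rm RS}(u)$ be the minimum of $P$ over $x,y\ge0$ and $\kappa>0$. Let $F_{\rm sym}(u)$ be the minimum with $y=0$.

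Both minima are attained, since $Z\ge1+\kappa$. At a minimizer,
$$d=\mathbb E\rho,\qquad x=\mathbb Em^2,\qquad y=\mathbb En^2 .\tag{2}$$
This includes the boundary, because $\partial_xP=2\beta^2(x-\mathbb Em^2)$ and $\partial_yP=2\beta^2(y-\mathbb En^2)$ when $d=\mathbb E\rho$.

Unless stated otherwise, $m$ and $\rho$ are taken at $B=0$. With $k=1/\kappa$, $s=1-k^2$ and primes denoting $\partial_A$,
$$m^2=1-2\rho+s\rho^2,\qquad m'=1-\rho-m^2=\rho-s\rho^2,\qquad\rho'=-\rho m .\tag{3}$$

### B. The critical overlap

A *symmetric solution* is a pair $(x,\kappa)$ with $\kappa\ge1$ and $x=\mathbb Em^2$. Its overlap and its stability parameter are
$$u=1-2\,\mathbb E\rho,\qquad\alpha=g^2\,\mathbb E\rho^2 .$$
We call it *stable* if $\alpha\le1$. At $\kappa=1$ we have $x=u=q$ and $\alpha=\alpha_0$.

**Theorem.** *Let $h>0$ and $\alpha_0\le1$.*

1. *If $T<2$, exactly one symmetric solution has $\alpha=1$. Call its overlap $u_c$. If $T\ge2$ there is none, and we set $u_c=-1$. In both cases $u_c\le q$, with equality if and only if $\alpha_0=1$.*
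2. *Every $u\in[u_c,q]$ with $u>-1$ is the overlap of exactly one stable solution, and*
$$F(u)=F_{\rm RS}(u)=F_{\rm sym}(u)=P(u;x,0,\kappa).$$
3. *For $-1<u<u_c$, we have $F(u)<F_{\rm RS}(u)<F_{\rm sym}(u)$.*
4. *If $T<2$ and $\alpha_0<1$, the function in part 2 has an analytic continuation $F_{\rm an}$ across $u_c$. There are $c_1,c_2>0$ such that, for small $u_c-u>0$,*
$$c_1(u_c-u)^3\le F_{\rm an}(u)-F(u)\le c_2(u_c-u)^3 .$$

Here $F(q)$ is twice the RS free energy of one replica. By Guerra's bound and Gaussian concentration, two independent Gibbs samples therefore have overlap $u_N$ with probability $e^{-N[F(q)-F(u)]+o(N)}$ in a typical realization of $W$. Part 2 makes this rate explicit on $[u_c,q]$.

The condition $\alpha=1$ can be rewritten as
$$u_c=1-\sqrt{T^2-\mathrm{Var}(2\rho)}.\tag{4}$$
Together with $\mathbb E\rho^2\le\mathbb E\rho$, it gives $1-T\le u_c\le1-T^2/2$ in every field. As a check, near the zero-field critical point $\mathrm{Var}(2\rho)\simeq2x^2$. Then (4) becomes $u_c\simeq1-T+x^2$, which is the equation found in Ref. [5].

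### C. Replica symmetric solutions

Write $v=g^2x$, $d=\mathbb E\rho$ and $\mathbb E_j[\cdot]=\mathbb E[\rho^j\,\cdot]/\mathbb E\rho^j$. Set
$$r=\mathbb E_1\rho,\qquad\hat r=\frac1{g^2d},\qquad\eta=(1+k)\rho\in(0,1].$$
Stability means $r\le\hat r$. The following dichotomy extends the one used in [10] at $\kappa=1$.

**Lemma 1.** *Consider a stable solution.*

*(a) If $4h\le v$, the density of $|A|$ is $\cosh(A/2)$ times a decreasing function. Moreover $\mathbb E_1\eta\ge\frac12$ and $\mathbb E_2\eta\ge\frac34$.*

*(b) If $4h>v$, then $\hat r\ge\frac5{13}$ and $(1+k)\hat r\ge\frac12$. If also $\kappa>3$, then $\hat r\ge\frac25$.*

*Proof.* (a) The density is proportional to $e^{-A^2/2v}\cosh(2hA/v)$, which gives the first claim. Since $\eta$ decreases in $|A|$, each $\mathbb E_j\eta$ is at least its value under the weight $\cosh(A/2)\,dA$. The substitution $S=\sinh(A/2)$ gives $\eta=(1+2S^2/(1+\kappa))^{-1}$, and the two values are $\frac12$ and $\frac34$.

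(b) Pairing $A$ with $-A$ gives
$$\mathbb Em=\mathbb E[m\tanh(2hA/v)]\ge\mathbb E[m\tanh(A/2)]=1-(1+k)d\ge0 .$$
Put $j=sr$. By (3), $\mathbb Em'=d(1-j)$ and $x=1-(2-j)d$. The Gaussian inequality $v(\mathbb Em')^2\le\mathrm{Var}\,m$ now yields
$$vd^2(1-j)^2\le d(2k+j)-(1+k)^2d^2\le d(2k+j)\,x .$$
The last step uses $(2k+j)(2-j)\le(1+k)^2$. Thus $(1-sr)^2\le\hat r(2k+sr)$.

We may assume $\hat r\le1$. Since $r\le\hat r$, the increasing function $\Theta(\varrho)=\varrho(2k+s\varrho)-(1-s\varrho)^2$ on $[0,1]$ satisfies $\Theta(\hat r)\ge0$. It remains to check that $\Theta\le0$ at three points.

- At $\varrho=\frac1{2(1+k)}$ this reads $1+3k\le(1+k)^3$.
- At $\varrho=\frac5{13}$ it reads $25k^4+105k^2-130k+39\ge0$. Using $25k^4\ge15k^2-\frac94$ leaves a quadratic with negative discriminant.
- At $\varrho=\frac25$ it reads $4k^4+16k^2-20k+5\ge0$, which holds for $k\le\frac13$. ∎

**Lemma 2.** *Near a stable solution, the symmetric solutions form an analytic curve $x(\kappa)$. Let a dot denote $d/d\log\kappa$ along it. Then $\dot d>0$ at every stable solution, and $\dot\alpha>0$ wherever $\alpha=1$.*

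*Proof.* Put $r_2=\mathbb E_2\rho$, $M=\mathbb E_1m^2$ and $V=3\,\mathbb E_2m^2-1$. The $v$-derivative of $v/g^2-\mathbb Em^2$ is $\Lambda=g^{-2}-\mathbb E(m'^2+mm'')$. By (3) and stability,
$$\Lambda\ge\mathbb E\big[\rho m^2-s\rho^2(3m^2-1)\big]=d\,(M-srV),$$
with equality when $\alpha=1$. The integrand is nonnegative, and positive for $A\ne0$. Indeed, if $3m^2>1$, then $\rho\le1-|m|<\frac12$ and $3m^2-1<2m^2$. Hence $\Lambda>0$ and the implicit function theorem applies.

At fixed $A$, the $\log\kappa$-derivatives of $\rho$ and $m$ are $\rho(1-\rho)$ and $-\rho m$. Therefore $\dot v=-2dM/\Lambda$, and
$$\frac{\dot d}{d}=1-r-\frac{dM}{\Lambda}(2M-1+r),\qquad\frac{\dot\alpha}{2\alpha}=1-r_2-\frac{dM}{\Lambda}(V+r_2).$$

*The sign of $\dot d$.* Since $1-r-M=r(1-sr_2)$, it suffices to show $2M(1-sr_2)>s(1-r)V$. The ratio $m^2/(1-\rho)$ decreases in $\rho$. Chebyshev's correlation inequality under the weight $\rho(1-\rho)$ then gives $(1-r)\,\mathbb E_2m^2\le(1-r_2)M$. As $V<2\,\mathbb E_2m^2$, the claim follows.

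*The sign of $\dot\alpha$.* At $\alpha=1$ it is the sign of
$$\mathcal T=M(1-2r_2-V)-GV,\qquad G=sr(1-r_2).$$
Let $\gamma=(1-k)/(1+k)$, $\bar\eta=\mathbb E_1\eta$ and $z=\mathbb E_2\eta>\bar\eta$. Then $\rho=(1+\gamma)\eta/2$ and $m^2=(1-\eta)(1-\gamma\eta)$. Since $r=\hat r$, Lemma 1 gives $\bar\eta\ge\frac12$.

Cauchy–Schwarz gives $(\mathbb E_1[\eta(1-\eta)])^2\le\mathbb E_1[1-\eta]\,\mathbb E_1[\eta^2(1-\eta)]$. Hence $\mathbb E_2\eta^2\le z-(1-z)^2$, and
$$V\le V_0:=2-3z-3\gamma(1-z)^2 .$$
As $\mathcal T$ decreases in $V$, we may replace $V$ by $V_0$. Note that
$$1-2r_2-V_0=(1-\gamma)(2z-1)+\gamma(1-z)(2-3z).\tag{5}$$

If $z\ge\frac23$, use $-V_0\ge3z-2$ and $G\ge\gamma\bar\eta(1-z)\ge\gamma M(1-z)$, where $M\le1-\bar\eta\le\bar\eta$. They give $\mathcal T\ge M(1-\gamma)(2z-1)>0$.

If $z<\frac23$, then (5) is positive, so we may assume $V_0>0$. This bounds $\gamma$ from above, and
$$M=1-(1+\gamma)\bar\eta+\gamma\bar\eta z\ge(1-z)(1-\gamma z)>\frac{3-8z+6z^2}{3(1-z)}>\frac14\ge G .$$
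It now suffices to prove $1-2r_2-2V_0>0$. Since $z<\frac34$, we are in case (b) of Lemma 1. So $r_2\ge r\ge\frac5{13}$, that is, $\gamma\ge\frac{10}{13z}-1$. With $e=z-\frac12\in(0,\frac16)$,
$$13z(1-2r_2-2V_0)=13z\big[5z-3+\gamma(2-3z)(3-2z)\big]\ge\tfrac14-\tfrac{23}2e+177e^2-78e^3 .$$
The right side is at least $\frac14-\frac{23}2e+164e^2$, which is positive. ∎

*Proof of part 1.* Follow any stable solution towards smaller $\kappa$. By Lemma 2, $\alpha$ cannot reach $1$ on the way. Also $x$ stays in a compact subset of $(0,1]$, so the curve extends to $\kappa=1$, where $x=q$. Thus all stable solutions lie on one curve starting at $(q,1)$. Along it $u$ strictly decreases, and the curve ends when $\alpha$ first equals $1$.

If the curve continues to $\kappa=\infty$, then $\rho\to1$, $u\to-1$ and $\alpha\to g^2$. This is impossible for $g>1$. For $g\le1$ we always have $\alpha<1$. ∎

### D. Replica symmetry breaking below the critical overlap

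We use Guerra's one-step bound for two constrained replicas [6–8]. Let $0<\zeta\le1$, $\kappa>0$, $0\le x\le1-d$, and $y,\delta\ge0$ with $y+\delta\le d$. With $w\sim N(0,g^2\delta)$, the bound reads
$$\begin{aligned}F(u)\le{}&\log2+\frac1\zeta\,\mathbb E\log\mathbb E_w\big[\cosh A+\kappa\cosh(B+w)\big]^\zeta-d\log\kappa\\&+\beta^2\big[(1-d-x)^2+(d-y-\delta)^2-\zeta(2y\delta+\delta^2)\big].\end{aligned}\tag{6}$$
Solutions of (2) have $x<1-d$ and $y<d$. Taking $\delta=0$ therefore gives $F\le F_{\rm RS}\le F_{\rm sym}$.

*Proof of part 3.* Let $u<u_c$, and let $(x,\kappa)$ minimize $P$ at $y=0$. Suppose $\kappa\le1$. Then $|m|\ge|\tanh(A/2)|$, so $x\ge q$. By (3), $u=x-s\,\mathbb E\rho^2\ge q$, a contradiction. Hence $\kappa>1$, and $\alpha>1$ because stable solutions have overlap at least $u_c$. For small $y$,
$$\begin{aligned}P(u;x,y,\kappa e^{-g^2y/2})-P(u;x,0,\kappa)&=\mathbb E\log\big[1+\rho\,(e^{-g^2y/2}\cosh B-1)\big]+\beta^2y^2\\&=\beta^2(1-\alpha)y^2+O(y^3).\end{aligned}\tag{7}$$
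Thus $F_{\rm RS}<F_{\rm sym}$, and every minimizer $(x,y,\kappa)$ of $P$ has $y>0$.

At such a minimizer, $n$ is odd and nonlinear in $B$. The Gaussian Poincaré inequality in $B$ is therefore strict: $y=\mathbb En^2<g^2y\,\mathbb E(\partial_Bn)^2$. So
$$g^2\,\mathbb E(\partial_Bn)^2>1 .$$

Following Toninelli [9], we perturb (6) near $\zeta=1$. Put $t=g^2\delta$ and replace $\kappa$ by $\kappa e^{-t/2}$. At $\zeta=1$ the bound equals $F_{\rm RS}$. Its $\zeta$-derivative there is $\mathbb E[L_t\log L_t]-\beta^2(2y\delta+\delta^2)$, where
$$L_t=\big[\cosh A+\kappa e^{-t/2}\cosh(B+w)\big]/Z .$$
Itô's formula gives $\mathbb E[L_t\log L_t]=\frac t2\,\mathbb En^2+\frac{t^2}4\,\mathbb E(\partial_Bn)^2+O(t^3)$. The derivative is thus
$$\beta^2\delta^2\big[g^2\,\mathbb E(\partial_Bn)^2-1\big]+O(\delta^3),$$
which is positive for small $\delta$. Taking $\zeta$ slightly below $1$ proves $F<F_{\rm RS}$. ∎

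## III. Exactness of the symmetric solution down to the critical overlap

### A. A lower bound obtained by conditioning

Fix a symmetric solution with overlap $u$. Let $\mu_A$ be the single-site law proportional to $e^{Aa}\kappa^{b^2}$, and let $\xi=(a-m(A),b)$ under this law. For a positive semidefinite $2\times2$ matrix $\Gamma$, let $\psi_A(\Gamma)$ be the relative entropy of $\sqrt\Gamma\,\xi+z$ with respect to an independent standard Gaussian $z\in\mathbb R^2$. With $|\cdot|$ the Frobenius norm, set
$$\psi=\mathbb E\psi_A,\qquad\Delta=\max_{\Gamma\succeq0}\Big[\psi(\Gamma)-\frac{|\Gamma|^2}{4g^2}\Big].$$
The maximum exists because $\psi$ grows at most linearly.

**Proposition 3.** *If $g^2\,\mathbb Em'^2\le1$, then $F(u)\ge P(u;x,0,\kappa)-\Delta$.*

*Proof. Step 1: the TAP iteration.* Start from $m^{-1}=0$ and $m^0=\sqrt x\,\mathbf 1$, and iterate
$$A^{j+1}=2h\mathbf 1+gWm^j-g^2\omega_jm^{j-1},\qquad m^{j+1}=m(A^{j+1}).$$
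Here $\omega_j$ is the empirical mean of $m'(A^j_i)$. State evolution [12; 16, Sec. 2.1] says that the joint empirical law of finitely many iterates converges in quadratic Wasserstein distance to a Gaussian law. Its means are $2h$, and $\mathrm{Cov}(A^{j+1},A^{l+1})=g^2\lim m^j\cdot m^l/N$. In particular all variances equal $v$.

The limits $\pi_j$ of $m^j\cdot m^{j+1}/N$ satisfy $\pi_0\in[0,x]$ and $\pi_{j+1}=\Phi(\pi_j)$. Here $\Phi(\pi)=\mathbb E[m(A)m(\tilde A)]$ for two $N(2h,v)$ variables with covariance $g^2\pi$. By its Hermite expansion, $\Phi$ is increasing and strictly convex on $[0,x]$. Also $\Phi(x)=x$ and $\Phi'(x)=g^2\,\mathbb Em'^2\le1$. Hence $\pi_j\to x$.

Fix $\delta>0$. Choose $j$ large, and abbreviate $\mathbf A=A^j$, $\mathbf m=m^j$ and $\omega=\mathbb Em'$. With probability tending to one,
$$gW\mathbf m=\mathbf A-2h\mathbf 1+g^2\omega\,\mathbf m+\mathbf e,\qquad|\mathbf e|\le\delta\sqrt N .\tag{8}$$

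*Step 2: recentring.* Condition on $Wm^0,\dots,Wm^j$, and let $\Pi$ project onto the span of $m^0,\dots,m^j$. By Gaussian conditioning [12], $\Pi^\perp W\Pi^\perp=\Pi^\perp\tilde W\Pi^\perp$ for a GOE matrix $\tilde W$ independent of the conditioning.

Let $\mu=\bigotimes_i\mu_{A^j_i}$, and now write $\xi=(a-\mathbf m,b)\in\mathbb R^{N\times2}$. Define
$$\mathcal S=\Big\{\big|\xi^{\mathsf T}\xi/N-\mathrm{diag}(1-d-x,d)\big|\le\delta,\ \ |\Pi\xi|\le\delta\sqrt N\Big\}.$$
The rows of $\xi$ are independent, bounded and centred under $\mu$, so $\mu(\mathcal S)\to1$ in probability.

Insert (8) in (1). The terms $-\frac12(\mathbf A-2h\mathbf 1)\cdot\mathbf m$ and $\frac12g^2\omega|\mathbf m|^2$ cancel up to $o(N)$, because $\mathbb E[(A-2h)m]=v\omega$. Since $W$ and $\tilde W$ have bounded norms with high probability, uniformly on $\mathcal S$ we get
$$H(\sigma)+H(\tau)=\mathbf A\cdot a+\mathcal H(\xi)+O(\delta N),\qquad\mathcal H(\xi)=\tfrac g2\,\mathrm{Tr}\,\xi^{\mathsf T}\tilde W\xi .$$
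The covariance of $\mathcal H$ is $g^2|\xi^{\mathsf T}\xi'|^2/2N$. Consequently
$$\log\sum_{\mathcal S}e^{H(\sigma)+H(\tau)}=NP(u;x,0,\kappa)+\log L+O(\delta N),\tag{9}$$
where
$$L=\int e^{\mathcal H-\frac12\mathrm{Var}\,\mathcal H}\,d\mu(\xi\,|\,\mathcal S).$$

A pair in $\mathcal S$ can be brought to overlap $u_N$ by $O(\delta N)$ spin flips. This changes the energy by $O(\sqrt\delta N)$, and the map is at most $e^{O(N\delta\log(1/\delta))}$-to-one. By Gaussian concentration and $\delta\to0$, it remains to prove $\mathbb E\log L\ge-N\Delta-O(\delta N)$. From here on the expectations are conditional.

*Step 3: planting.* Chen's theorem [14] states that $\lambda\mapsto\lambda^{-1}\log\mathbb Ee^{\lambda f}$ is convex if $f$ is a convex function of a Gaussian vector with finite exponential moments. Apply it to $f=\log L$ and take the tangent at $\lambda=1$. Since $\mathbb EL=1$,
$$\mathbb E\log L\ge-\mathbb E[L\log L].$$
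Weighting by $L$ replaces $\tilde W$ with $\tilde W+g\,\xi^*\xi^{*\mathsf T}/N$, where $\xi^*\sim\mu(\cdot|\mathcal S)$. This adds $\frac12g^2N|R|^2$ to $\mathcal H(\xi)$, with $R=\xi^{\mathsf T}\xi^*/N$. For an upper bound on $\mathbb E[L\log L]$, we may integrate $\xi$ against $\mu$ at a cost $o(1)$.

We adapt the argument of [15] to two columns. Split the range of $R$ into finitely many cells of diameter $\delta$. For a cell with centre $R_0$, write $g^2R_0=\Gamma O$ with $\Gamma\succeq0$ and $O$ orthogonal. On that cell,
$$\tfrac12g^2N|R|^2\le\sum_i\xi_i\cdot\Gamma O\xi_i^*-\frac{N|\Gamma|^2}{2g^2}+\tfrac12g^2\delta^2N .$$

Drop the restriction to the cell, and interpolate between $\mathcal H$ and $\sum_i\xi_i\cdot\sqrt\Gamma z_i$, subtracting half the variance throughout. The derivative of the expected logarithm is $N$ times an average of $\frac12\mathrm{Tr}(\Gamma R')-\frac14g^2|R'|^2$, where $R'$ is the overlap matrix of two samples. This is at most $N|\Gamma|^2/4g^2$. The expected logarithm of the contribution of the cell is thus at most
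$$\sum_i\mathbb E_z\log L_i\big(z+\sqrt\Gamma O\xi_i^*\big)-\frac{N|\Gamma|^2}{4g^2}+O(\delta^2N),$$
where
$$L_i(z)=\int e^{\xi\cdot\sqrt\Gamma z-\frac12\xi\cdot\Gamma\xi}\,d\mu_{A^j_i}.$$

We have $\mathbb E_zL_i(z)=1$. By the Gibbs variational inequality and rotation invariance, the $\mu$-average of the $i$-th term over $\xi_i^*$ is at most $\psi_{A^j_i}(O^{\mathsf T}\Gamma O)$. The law of large numbers applies to the sum, since $\mu(\mathcal S)\to1$. So each cell contributes at most $N\Delta+O(\delta N)$. Gaussian concentration allows us to take the maximum over the finitely many cells. ∎

### B. Reduction to a single inequality

Let $Q(\Gamma)=\mathbb E[\hat\xi\hat\xi^{\mathsf T}]$, where $\hat\xi$ is the posterior mean of $\xi$ given $A$ and $\sqrt\Gamma\xi+z$. Let $\chi$ be the posterior covariance. We use three standard facts about Gaussian channels [17]:

- $\nabla\psi=Q/2$;
- $Q$ is increasing for the matrix order;
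- $\frac d{dt}Q(t\Gamma)=\mathbb E[\chi\Gamma\chi]$.

Suppose a maximizer $\Gamma$ in the definition of $\Delta$ has top eigenvalue $t>0$, with unit eigenvector $e$. Varying this eigenvalue gives
$$t=g^2\,e\cdot Q(\Gamma)e\le g^2\,e\cdot Q(tI)e .$$
The matrix $Q(tI)$ is diagonal, by the symmetry $b\to-b$. Since $a^2+b^2=1$, the posterior at $\Gamma=tI$ is again of the form $e^{A'a+B'b}\kappa^{b^2}$, with the same $\kappa$. For this weight,
$$\chi_{22}-\chi_{11}=\frac{\kappa^2-1}{Z^2}\ge0 .$$
Integrating $\frac d{dt}Q(tI)=\mathbb E\chi^2$ gives $Q_{11}(tI)\le Q_{22}(tI)$. Therefore
$$t\le g^2Y(t),\qquad Y(t):=Q_{22}(tI).\tag{10}$$

From now on, $w\sim N(0,t)$ and $B\sim N(t,t)$ are independent of each other and of $A$. Writing $Y=\mathbb E[b\hat b]$ and conditioning on $b=\pm1$, we obtain
$$Y(t)=\mathbb E\big[\tanh B\;\rho(A)\,f_K(A+w)\big],\qquad f_K(A)=\frac K{\cosh A+K},\quad K=\kappa\cosh B .\tag{11}$$

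**Proposition 4.** *For every stable solution there is $c>0$ such that $g^2Y(t)\le t-c\min(t,t^2)$ for all $t>0$.*

*Proof of part 2.* For a stable solution, Proposition 4 contradicts (10). The maximizer is therefore $\Gamma=0$, and $\Delta=0$. Proposition 3 applies because $0<m'\le\rho$. It gives $F\ge P(u;x,0,\kappa)\ge F_{\rm sym}\ge F_{\rm RS}\ge F$. Existence and uniqueness of the solution were shown in Section II C. ∎

### C. Proof of the inequality

For an odd function $\varphi$,
$$\mathbb E\varphi(B)=e^{-t/2}\,\mathbb E[\varphi(w)\sinh w].\tag{12}$$
It therefore suffices to compare odd functions of $B$ on $B>0$.

**The case $4h\le v$.** Fix $B>0$ and $w$, and put $C=\cosh A$, $D=\cosh w$. The average of $1/(\cosh(A\pm w)+K)$ over the two signs is
$$\Xi(C,D,K)=\frac{CD+K}{C^2+D^2+K^2+2CDK-1}.$$
The denominator exceeds $(CD+K)(C+K)$ by $(D-1)(D+1+CK-C^2)$. Thus
$$\Xi(C,D,K)\le\frac1{C+K}\qquad\text{when }K\ge C\ge1,\ D\ge1.\tag{13}$$

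Set
$$J(A)=\sinh B\;\Xi(C,D,K)-\frac{4\tanh(B/4)}{C+\kappa}.$$
Its sign is that of a quadratic in $C$ with positive leading coefficient. It is negative at $C=1$, by (13) and
$$\frac{(1+\kappa)\sinh B}{1+K}\le2\tanh(B/2)<4\tanh(B/4).$$
So $J$ changes sign once, from negative to positive, as $|A|$ grows. By Lemma 1(a), $\mathbb E_A[\rho J]\le0$ will follow from
$$\int_{\mathbb R}\frac{\cosh(A/2)\,J(A)}{C+\kappa}\,dA\le0 .\tag{14}$$

Let $p_1=\sqrt{(1+\kappa)/2}$, $p_2=\sqrt{(1+K)/2}$ and $D_1=\cosh(w/2)$. With $\phi(A)=1/(1+e^A)$, use the identities
$$\frac{\sinh\theta}{\cosh A+\cosh\theta}=\phi(A-\theta)-\phi(A+\theta),\qquad\int e^{A/2}\phi(A-\theta_1)\phi(A-\theta_2)\,dA=\frac\pi{e^{-\theta_1/2}+e^{-\theta_2/2}} .$$
Summing the four resulting terms gives, with $\kappa=1$ included by continuity,
$$\int\frac{e^{A/2}\,dA}{(\cosh A+\kappa)(\cosh(A+w)+K)}=\frac{\pi\,(p_1e^{-w/2}+p_2)}{2p_1p_2\,(p_1^2+D_1^2+p_2^2+2p_1D_1p_2-1)} .$$
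The average of this over $\pm w$ is $\pi\,\Xi(p_1,D_1,p_2)/(2p_1p_2)$. By (13), the integral in (14) is at most
$$\frac{\pi\sinh B}{2p_1p_2(p_1+p_2)}-\frac{\pi\tanh(B/4)}{p_1^3}.$$
This is nonpositive, because $p_2\ge p_1\cosh(B/2)$ for $\kappa\ge1$.

We have proved $g^2Y(t)\le\alpha\,\mathbb E[4\tanh(B/4)]$. Finally, $\mathbb EB=t$, and $\mathbb E[B-4\tanh(B/4)]$ is positive for all $t>0$. It behaves as $t^2/16$ at zero and as $t$ at infinity. This proves the proposition in this case.

**The case $4h>v$.** Put $r_0=\frac5{13}$ if $\kappa\le3$, and $r_0=\frac25$ otherwise. Lemma 1(b) and stability give $\hat r\ge\max(r,r_0)$. Set $\varepsilon=r_0(3r_0-1)$ and $X=\cosh B$.

*Averaging over $w$.* By (3) with $K$ in place of $\kappa$, the function $f=f_K$ satisfies $f''\le f(1-f)(1-2f)$. This cubic has two affine majorants:
$$\ell_1(f)=\frac{1-f}8\quad\text{on }[0,1],$$
$$\ell_2(f)=\frac{243}{1372}-\frac{121}{392}f=f(1-f)(1-2f)+2\Big(f-\frac9{28}\Big)^2\Big(\frac67-f\Big)\quad\text{on }\big[0,\tfrac67\big].$$
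Take $\ell=\ell_2$ if $\kappa\le3$ and $X\le2$, in which case $f_K\le\frac67$. Take $\ell=\ell_1$ otherwise. Writing $-\lambda$ for the slope of $\ell$, the heat equation gives
$$\mathbb E_wf_K(A+w)\le f_K(A)+\vartheta\,\ell(f_K(A)),\qquad\vartheta=\frac{1-e^{-\lambda t/2}}\lambda\le\frac t2 .$$

*Averaging over $A$.* Since $f_K(A)=\rho X/(1-\rho+\rho X)$, the right side is a concave, increasing, nonnegative function $\Psi(\rho)$ on $[0,1]$. Hence
$$\mathbb E_1\Psi(\rho)\le\Psi(r)\le\frac{\hat r}{r_0}\,\Psi(r_0).$$
Let $f_0=r_0X/(1-r_0+r_0X)\ge r_0$. In each case $\ell(f_0)$ is below $\varepsilon$:

| Case | Upper bound on $\ell(f_0)$ | $\varepsilon$ |
|---|---|---|
| $\kappa>3$ | $\ell_1(2/5)=0.075$ | $0.08$ |
| $\kappa\le3$, $X>2$ | $\ell_1(5/9)<0.056$ | $10/169>0.059$ |
| $\kappa\le3$, $X\le2$ | $\ell_2(5/13)<0.0585$ | $10/169>0.059$ |

So there is $\varepsilon'\in(0,\varepsilon)$, independent of $B$, for which (11) gives
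$$r_0\,g^2Y(t)\le\mathbb E\frac{r_0\sinh B}{1-r_0+r_0X}+\frac{\varepsilon'}2\,t\,\mathbb E\tanh B .\tag{15}$$

*Averaging over $B$.* For $w>0$ we have $\int_0^w\tanh y\sinh y\,dy\le\min(1,w^2/3)\sinh w$. Gaussian integration by parts in (12) therefore gives
$$t\,\mathbb E\tanh B\le\mathbb E\big[B\min(1,B^2/3)\big].\tag{16}$$
We claim that, for $B>0$,
$$r_0B-\frac{r_0\sinh B}{1-r_0+r_0X}\ge\frac\varepsilon2\,B\min(1,B^2/3).\tag{17}$$

Let $S=\sinh B/B$ and $U=(3+2X)/5\ge1-r_0+r_0X$. For $j\ge1$, we have $(2j+1)r_0-1\ge(3r_0-1)(4j-3)$. Comparing Taylor series,
$$1-r_0+r_0X-S\ge5(3r_0-1)(U-S),\qquad U-S=\sum_{j\ge1}\frac{(4j-3)B^{2j}}{5\,(2j+1)!}.$$
Thus (17) follows from $1-S/U\ge\min(\frac1{10},\frac{B^2}{30})$. For $B^2\le3$, this holds because
$$\frac{30(U-S)}{B^2}-U\ge\frac{B^2}{20}-\frac{B^4}{168}-\frac25\sum_{j\ge3}\frac{B^{2j}}{(2j)!}\ge B^2(0.05-0.018-0.006)\ge0 .$$
It extends to $B^2>3$ because $S/U$ decreases in $B$. Indeed, the ratios $1,\frac56,\frac12,\dots$ of their Taylor coefficients decrease.

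Combining (15)–(17),
$$g^2Y(t)\le t-\frac{\varepsilon-\varepsilon'}{2r_0}\,t\,\mathbb E\tanh B .$$
Since $\mathbb E\tanh B$ is bounded below by a multiple of $\min(1,t)$, Proposition 4 follows. ∎

### D. The order of the transition

*Proof of part 4.* Let $\kappa_c>1$ be the critical value of $\kappa$. By Lemma 2 the curve of solutions continues analytically past $\kappa_c$. Along it, $\alpha-1$ and $u_c-u$ are both of exact order $\epsilon=\kappa-\kappa_c$. The continuation of the free energy is $F_{\rm an}(u)=P(u;x,0,\kappa)$.

Take $y$ in (7) to be a small multiple of $\alpha-1$. By (6), this gives $F_{\rm an}-F\ge c_1(u_c-u)^3$.

For the other bound, $g^2\,\mathbb Em'^2<1$ at $\kappa_c$, because $m'<\rho$ when $\kappa>1$. So Proposition 3 still applies for small $\epsilon$, and $F_{\rm an}-F\le\Delta$.

In (11), the factor $\mathbb E_{A,w}[\rho f_K]$ is Lipschitz in $(v,\kappa)$, uniformly in $B$ and $t$. Also $\mathbb E\tanh B\le t$. Proposition 4 at $\kappa_c$ therefore gives
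$$g^2Y(t)\le t-c\min(t,t^2)+O(\epsilon t).$$
By (10), every maximizer has $|\Gamma|=O(\epsilon)$. At $\Gamma=0$ we have $\chi=\mathrm{diag}(m',\rho)\preceq\rho I$, so
$$\psi(\Gamma)-\frac{|\Gamma|^2}{4g^2}\le\frac{\alpha-1}{4g^2}|\Gamma|^2+O(|\Gamma|^3).$$
Hence $\Delta=O(\epsilon^3)$. ∎

## IV. Conclusions

The transition predicted in Ref. [5] is a property of the full Sherrington–Kirkpatrick model at every paramagnetic point with $h>0$ and $T<2$. Its position is given exactly by (4), and the criterion $u_c=q$ identifies the entire dAT line. The exchange symmetric ansatz and the general two-parameter RS ansatz fail at the same overlap, which settles the point that Ref. [5] left to numerical extrapolation. The transition also persists up to twice the zero-field critical temperature, far outside the range of the truncated theory.

We have not determined the Parisi order parameter below $u_c$, the amplitude of the cubic singularity, or the behaviour for $u>q$. The results concern the mean-field model and do not decide whether a dAT line exists in finite dimensions.
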